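# Detecting Stiefel-Whitney insulators with a single probe state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the second Stiefel-Whitney number of a two-dimensional $\mathcal{PT}$-symmetric insulator can be obtained from the response of one internal state, however many bands are occupied. Generically, it is the parity of the number of momenta at which two occupied bands lose their spectral weight together. No Dirac structure, crystal symmetry or state tomography is needed. For any analytic Hamiltonian with $r$ occupied bands, the spectral function of the probe fixes the invariant as soon as it shows $r$ occupied peaks at a single momentum, and this number is optimal. We also give two quench protocols. The first has explicit bounds on evolution time, noise and momentum resolution. The second uses only the population that remains in the initial state. Both apply to the four-band optical Raman lattice with a Zeeman field.

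## I. Introduction

Spacetime inversion symmetry with $(\mathcal{PT})^2=1$ makes a Bloch Hamiltonian real. The Chern number then vanishes, and its place is taken by the second Stiefel-Whitney (SW) number $\nu\in\mathbb Z_2$ [1–3]. This invariant exists for any number of occupied bands. For two bands it is the parity of the Euler number [4,5]. A Stiefel-Whitney insulator (SWI) has no Hall response, which makes $\nu$ difficult to measure.

Wang, Liu, Ding and He [6] designed a four-band SWI in an optical Raman lattice and gave two ways to detect it. One reconstructs the two occupied states by tomography. The other uses spin textures on band inversion surfaces [7]. It requires a sum of anticommuting matrices, which excludes the Zeeman term of their model. The general formulas for $\nu$, based on Wilson loops [3] or lattice links [8], take the Bloch states as input. The parity formula [3] needs inversion as a separate symmetry. Quench schemes beyond Dirac models treat three-band Euler insulators [9,10], certain layered models [11], and one-dimensional non-Abelian insulators probed from several initial states [12].

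The closest work is that of Huang and Fang [13], who relate band topology to zeros of a determinant built from spectroscopic data. For a group of bands they use several probe states, and they show that a nontrivial $\mathbb Z_2$ monopole charge forces zeros. Reading an invariant from wave-function zeros goes back to Kohmoto [14], and underlies the partial tomography of Chern bands in Ref. [15].

Here we prove that one probe state is enough for any number of bands, and that its zeros give the value of $\nu$. The Hamiltonian itself supplies the missing probes, by acting repeatedly on the one we have. With $r$ of $N$ bands occupied, our counting formula uses $2r-3$ real numbers per momentum, whereas the band projector has $r(N-r)$ independent parameters. To our knowledge, it is the first single-probe formula for $\nu$ at arbitrary rank.

Section II sets up the problem. Section III treats detection by spectroscopy, and Sec. IV treats quenches. The proofs are in the appendices.

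## II. The model

Let $H(\mathbf k)$ be a real symmetric $N\times N$ matrix that is real analytic on the Brillouin torus $T^2$. This includes finite-range and exponentially decaying hopping. Its levels are $\varepsilon_1\le\dots\le\varepsilon_N$, with real eigenvectors $u_n$. We assume $\varepsilon_r<\varepsilon_{r+1}$ everywhere, with $r\ge2$. The occupied bands may touch one another. Their projector $P(\mathbf k)$ defines a real bundle $E$, and $\nu=w_2(E)[T^2]$.

The probe is a fixed real unit vector $a$, such as one hyperfine state. Its spectral function is

$$
A(\mathbf k,\omega)=\sum_{n=1}^N p_n\,\delta(\omega-\varepsilon_n),\qquad p_n=(u_n\cdot a)^2 . \tag{1}
$$

Such functions are measured by momentum-resolved radio-frequency or spin-injection spectroscopy [16]. A *peak* is a distinct energy with nonzero weight.

Write $h=H|_E$ and $s=Pa$. The occupied part of $A$ has moments $\mu_j=\sum_{n\le r}p_n\varepsilon_n^j=s\cdot h^js$. Define

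$$
D_l(\mathbf k)=\det[\mu_{i+j}]_{i,j=0}^{l-1}
=\sum_{\substack{S\subset\{1,\dots,r\}\\|S|=l}}\ \prod_{n\in S}p_n\prod_{\substack{n<n'\\ n,n'\in S}}(\varepsilon_n-\varepsilon_{n'})^2 . \tag{2}
$$

The second form follows from the Cauchy-Binet formula. The function $D_l$ is the Gram determinant of $s,hs,\dots,h^{l-1}s$. It is analytic, and it is positive exactly where there are at least $l$ occupied peaks.

Our running example is the Raman-lattice Hamiltonian of Ref. [6],

$$
H_R=d_0+d_1\gamma_1+d_2\gamma_2+d_3\gamma_3+m_z\tau_3 , \tag{3}
$$

with $\gamma_1=\sigma_1\otimes\tau_0$, $\gamma_2=\sigma_2\otimes\tau_2$ and $\gamma_3=\sigma_3\otimes\tau_0$. The coefficients are $d_1=2t_1\sin k_y$, $d_2=2t_2\sin k_x$ and $d_3=\delta_V-2t_3(\cos k_x+\cos k_y)$, with $t_1t_2\neq0$. The levels are $d_0\pm\epsilon_\pm$, where

$$
\epsilon_\pm=\sqrt{(\rho\pm m)^2+d_2^2},\qquad \rho=\sqrt{d_1^2+d_3^2},\qquad m=|m_z| . \tag{4}
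$$

Contrary to a remark in Ref. [6], the Zeeman term can close the gap. It does so where $d_2=0$ and $\rho=m$. We consider only gapped parameters.

## III. Equilibrium detection

Call $\mathbf k$ a *dark point* if $D_{r-1}(\mathbf k)=0$, that is, if at least two of the $r$ occupied peaks are missing. Call it *simple* if the Hessian of $D_{r-1}$ is nondegenerate there. Call the zero set of one weight $p_n$ the *dark line* of band $n$.

**Theorem 1.** (a) If all dark points are simple, they are finite in number and

$$
\nu=\#\{\text{dark points}\}\pmod 2 . \tag{5}
$$

(b) All dark points are simple for almost every probe in either of two cases:

1. $r=2$.
2. The occupied levels are distinct except at finitely many momenta, where at least $r-1$ distinct values remain.

In case 2, the dark points of almost every probe are exactly the crossings between dark lines of two different occupied bands.

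The proof is in Appendix A. Case 2 is generic, since a single twofold degeneracy of a real symmetric matrix has codimension two and any further degeneracy has codimension at least four.

If every band is isolated, its dark line represents its first SW class, and Eq. (5) is the Whitney sum formula. The theorem shows that Dirac points between occupied bands add no correction, although the individual bands then cease to define line bundles.

Symmetry can force dark points to be degenerate or to form curves, and then Eq. (5) does not apply. The spectral function nevertheless still contains $\nu$.

**Theorem 2.** Let $(H,a)$ and $(H',a')$ be two models as in Sec. II. Suppose that each has $r$ occupied bands and that their occupied spectral functions agree for all $\mathbf k$.

(a) If there are $r$ occupied peaks at one momentum, then $w_1(E)=w_1(E')$ and $\nu=\nu'$.

(b) If there are $r-1$ occupied peaks at one momentum and $w_1(E)=w_1(E')$, then $\nu=\nu'$.

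(c) Assume the hypothesis of (a). Suppose also that every degenerate eigenspace of $h$ is two-dimensional and not orthogonal to $a$. Then there is an analytic isometry $O:E\to E'$ with $Oh=h'O$ and $Os=s'$.

The proof is in Appendix B. Parts (a) and (b) put no condition on the zeros of the weights or on the band crossings. Under (c), the spectral function also fixes the Euler number of every isolated pair of occupied bands, up to the sign that depends on orientation.

The peak numbers in (a) and (b) cannot be lowered. To see this, let the probe lie in one block of a block-diagonal Hamiltonian, so that the other block is invisible.

- With $r-1$ peaks, let the visible bands have total Zak phase $\pi$ along $k_x$. An invisible occupied band with Zak phase $0$ or $\pi$ along $k_y$ then gives two different values of $\nu$, by the Whitney formula.
- With $r-2$ peaks, take the invisible block to be $H_R$ at $m_z=0$, in its trivial or its topological phase. Both phases have $w_1=0$, because $i\tau_2$ is a complex structure commuting with $H_R$. The two models share $A$ and $w_1$ but differ in $\nu$.

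The proofs of Theorems 1(a) and 2 use only the analytic triple $(E,h,s)$ over a closed connected surface. They therefore hold for a continuum lattice without a tight-binding approximation, with a real analytic family of Bloch states as the probe. On a sphere around a nodal ring, they give its $\mathbb Z_2$ monopole charge.

For the Raman lattice, choose the basis state with $\sigma_3=1$ and $m_z\tau_3=-m$ as the probe. Here $D_1=\mu_0$ is just the momentum distribution of this state in the half-filled ground state. Appendix E shows that its zeros are simple, and that they are the points of $\{0,\pi\}^2$ with $d_3>m$. Hence, whenever the gap is open,

$$
\nu=1\iff \big|\delta_V-|m_z|\big|<4|t_3| . \tag{6}
$$

One time-of-flight distribution, with no rotation pulse, thus replaces the tomography of Ref. [6]. A small real perturbation that breaks inversion only moves the simple zeros, so the count remains valid when the parity formula is lost.

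## IV. Dynamical detection

We now avoid preparing the topological ground state. Atoms start in the state $a$ at every momentum and evolve under $H$. The return amplitude and return probability are

$$
G(\mathbf k,t)=\sum_{n=1}^Np_ne^{-i\varepsilon_nt},\qquad L(\mathbf k,t)=|G(\mathbf k,t)|^2 . \tag{7}
$$

The amplitude is measured by Ramsey interference with an auxiliary state of known dispersion, as in Ref. [17]. The probability is the population left in $a$.

We first use $G$. Suppose the occupied levels lie in $[-W,-\Delta]$ and the empty ones in $[\Delta,W]$, after removing a known offset. Set $\delta t=\pi/(W+\Delta)$ and $g=\Delta\,\delta t$. Let $G^-$ be the part of $G$ with $n\le r$, and let $\lambda(\mathbf k)$ be the smallest eigenvalue of

$$
M(\mathbf k)=\big[G^-(\mathbf k,(i-j)\delta t)\big]_{i,j=0}^{r-2}. \tag{8}
$$

Appendix C shows that $\lambda\ge0$ vanishes exactly at the dark points, and that $\sqrt\lambda$ has a finite Lipschitz constant $\Lambda$.

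If the dark points are simple, compactness gives margins $\kappa>0$ and $0<\beta\le1$ with two properties. The dark points are more than $4\kappa$ apart, and $\lambda\ge\beta$ outside the closed discs of radius $\kappa$ around them.

Fix a positive integer $J$ and put $T=J\delta t$. From measured values $\tilde G$, with $\tilde G(0)=1$ and $\tilde G(-t)=\tilde G(t)^*$, form

$$
\tilde G^-(l\,\delta t)=\tfrac12\tilde G(l\,\delta t)+\sum_{\substack{|j|\le J\\ j\ \mathrm{odd}}}\frac{e^{-gj^2/(2J)}}{i\pi j}\,\tilde G\big((l+j)\delta t\big). \tag{9}
$$

Inserting this in Eq. (8) gives an estimate $\tilde\lambda$.

**Theorem 3.** Let the dark points be simple, with margins $\kappa$ and $\beta$. Suppose that every momentum is within $\sqrt\beta/(2\Lambda)$ of a sampled one, that $|\tilde G-G|\le\eta$, and that

$$
(r-1)\left[2e^{-\Delta T/2}+(2+\ln J)\,\eta\right]<\beta/4 . \tag{10}
$$

Mark the samples with $\tilde\lambda<\beta/2$, and group together marks at distance at most $2\kappa$. Then $\nu$ is the number of groups modulo 2.

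The longest evolution time is $T+(r-2)\delta t$. The time term in Eq. (10) is below $\beta/8$ once $T\ge(2/\Delta)\ln(16r/\beta)$. The splittings between occupied bands therefore need not be resolved in time, and they enter only through the margins. The errors may be systematic. For example, a small $\mathcal{PT}$-breaking term $V$ changes $G$ by at most $\|V\|\,|t|$.

The auxiliary state can be dispensed with as well.

**Theorem 4.** Let $N\ge3$. Suppose that at one momentum all $p_n$ are positive, $p_1\ne p_N$, and the $N(N-1)/2$ level spacings are positive and distinct. Let $(H',a')$ be any analytic real $N$-band model with the same $L(\mathbf k,t)$.

Then its spectral function equals that of $\pm H+\varphi(\mathbf k)$ with probe $a$, where $\varphi$ is a scalar function and one sign holds for the whole zone. Accordingly, $H'$ has a gap above its lowest $r$ or $N-r$ bands, and this gap has the same $\nu$ as that of $H$.

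In particular, $L$ determines $\nu$ at half filling, or whenever there is only one gap. The sign ambiguity is unavoidable, since $H$ and $-H$ give the same $L$. If the spacings are positive and distinct at one momentum, almost every probe satisfies the hypotheses. The proof is in Appendix D.

The Raman lattice has a symmetric spectrum, so its spacings are not distinct. It can be treated directly when $m<\Delta_0:=\min_{\mathbf k}\epsilon_-$. The frequencies across the gap are then at least $2\Delta_0$, while the others are at most $2m$. The total amplitude of the cosines in $L$ with frequency at least $2\Delta_0$ is

$$
\mathcal A=2\mu_0(1-\mu_0),\qquad\text{so}\qquad(1-2\mu_0)^2=1-2\mathcal A . \tag{11}
$$

Since $\mu_0$ is analytic, this fixes it up to the global exchange $\mu_0\leftrightarrow1-\mu_0$. The zero counts of both functions have parity $\nu$ (Appendix E). Thus one population gives $\nu$ also for $m_z\ne0$, where the quench scheme of Ref. [6] does not apply. At $m_z=0$, the curve $\mu_0=1/2$ is the band inversion surface $d_3=0$.

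## V. Conclusions

One real probe state determines the second SW number for any number of occupied bands. Generically the invariant is a count of dark points. For analytic Hamiltonians it is fixed whenever all occupied bands are separately visible at one momentum. The same information is present in a finite-time quench and, for generic spectra, in the return probability alone.

All results concern noninteracting particles. Theorem 3 needs prior knowledge of the margins $\kappa$ and $\beta$ and of a bound on $\Lambda$. Theorems 2 and 4 are uniqueness statements for exact data, and we have not proved noise bounds for them.

## Appendix A: Counting dark points

We use the obstruction definition of $w_2$ [18]. Suppose $r-1$ sections of a rank-$r$ bundle on a closed surface are independent except at finitely many points. A small circle around each such point gives a loop of $(r-1)$-frames, and hence a class in $\pi_1(SO(r))$. The sum of these classes modulo 2 is $\nu$.

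*Proof of Theorem 1(a).* Take the sections $K=(s,hs,\dots,h^{r-2}s)$, so that $D_{r-1}=\det K^{\mathsf T}K$. Let $\mathbf k_0$ be a simple dark point. It is isolated, so by compactness there are finitely many.

If $K(\mathbf k_0)$ had a kernel of dimension at least two, a constant orthogonal change of columns would make two columns vanish there. Hadamard's inequality would then give $D_{r-1}=O(|\mathbf k-\mathbf k_0|^4)$, contradicting simplicity.

So after such a change we have $K=(K_0,v)$, where the $r-2$ columns of $K_0$ are independent and $v(\mathbf k_0)=0$. Let $\xi$ be the component of $v$ orthogonal to $K_0$. It is a local section of a rank-two bundle, and

$$
D_{r-1}=\det(K_0^{\mathsf T}K_0)\,|\xi|^2 .
$$

The Hessian is nondegenerate exactly when $d\xi(\mathbf k_0)$ is invertible. Hence $\xi$ has winding number $\pm1$.

On a small circle, $K$ deforms linearly to $(K_0,\xi)$ through independent frames. In a local frame adapted to $K_0$, this loop is a $2\pi$ rotation in one plane, which generates $\pi_1(SO(r))$. Each dark point therefore contributes 1 modulo 2. ∎

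*Proof of Theorem 1(b).* Let $F$ be a smooth subbundle of $\mathbb R^N$ over an open part of the torus, with projector $P_F$. The map $a\mapsto P_F(\mathbf k)a$ is onto each fiber. By parametric transversality [19], the section $P_Fa$ is transverse to zero for almost every $a$. For $r=2$, taking $F=E$ finishes the proof.

In case 2, remove the finitely many degeneracy points and let $F$ run over sums of one, two or three occupied bands. For almost every $a$, the dark lines are smooth, those of two different bands cross transversally, and no three meet.

Near a crossing of bands $n$ and $n'$, write $p_n=\alpha_n^2$ with $\alpha_n=u_n\cdot a$. Equation (2) gives

$$
D_{r-1}=C\alpha_n^2+C'\alpha_{n'}^2+O(|\mathbf k-\mathbf k_0|^3),\qquad C,C'>0 .
$$

The differentials $d\alpha_n$ and $d\alpha_{n'}$ are independent, so the point is simple.

Finally, almost every $a$ overlaps every eigenspace at each of the finitely many degeneracy points. At least $r-1$ peaks are then present there, so these points are not dark. ∎

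## Appendix B: Uniqueness for analytic Hamiltonians

At a fixed momentum, recovering a matrix from the moments of a cyclic vector is the classical Lanczos construction. The difficulty is that this construction is singular on curves and at points, where topology could be hidden.

The following lemma removes the difficulty. It is an analytic counterpart of the Ojanguren-Pardon theorem on the injectivity of Witt groups into those of function fields (see Ref. [20]). We prove it directly.

**Lemma.** Let $E$ and $E'$ be analytic Euclidean bundles of rank $r\ge2$ on a closed surface. Let $O:E\to E'$ be an isometry on a dense open set. Suppose that near every point its entries, in analytic orthonormal frames, are ratios of analytic functions. Then $E\oplus\mathbb R\cong E'\oplus\mathbb R$.

*Proof.* Fix a point with local coordinates $x,y$. The ring $\mathcal R$ of real convergent power series in $x,y$ is a two-dimensional Noetherian local ring with unique factorization [21]. Over its fraction field, $O$ is an orthogonal matrix, and $v^{\mathsf T}v\ne0$ for every nonzero vector $v$. Write $R_v=1-2vv^{\mathsf T}/(v^{\mathsf T}v)$.

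If $Oe_1\ne e_1$, then $R_vO$ fixes $e_1$ for $v=Oe_1-e_1$. Repeating this step on the orthogonal complement gives

$$
O=R_{v_1}\cdots R_{v_q}.
$$

Rescaling $v_i$ does not change $R_{v_i}$. We may therefore take its entries to lie in $\mathcal R$ and to have no common factor.

The ideal generated by these entries lies in no prime of height one, since such primes are principal. It therefore contains powers of both $x$ and $y$. Hence no $v_i$ vanishes on a small punctured disc, and $O$ extends analytically to that punctured disc. These local extensions agree on overlaps by density. By compactness, $O$ extends to the surface minus finitely many points.

On a small circle around one of these points, each $(v_i/|v_i|,0)$ is a closed loop in the sphere $S^r\subset\mathbb R^{r+1}$. Since $r\ge2$, this loop extends continuously over the enclosed disc. The product of the corresponding reflections extends $O\oplus1$ from the circle to the disc. Doing this at each point gives a global continuous isomorphism. ∎

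*Proof of Theorem 2(a).* The analytic function $D_r$ is not identically zero, so $\mathcal U=\{D_r>0\}$ is dense. Put $K=(s,hs,\dots,h^{r-1}s)$, and define $K'$ likewise. Equality of the moments gives

$$
K^{\mathsf T}K=K'^{\mathsf T}K',\qquad K^{\mathsf T}hK=K'^{\mathsf T}h'K' .
$$

On $\mathcal U$, the map $O=K'K^{-1}$ is therefore an isometry with $Os=s'$ and $Oh=h'O$. The lemma applies, and SW classes are unchanged by adding a trivial line. ∎

*Proof of Theorem 2(b).* Since $w_1(E)=w_1(E')$, there is an isometry $\det E\cong\det E'$. It is analytic, because it is locally a constant sign in analytic unit frames.

On the dense set $\{D_{r-1}>0\}$, let $O$ be the unique isometry that induces this map and sends $h^js$ to $h'^js'$ for $0\le j\le r-2$. Choose local frames whose orientations correspond. Complete each list of $r-1$ vectors by its generalized cross product, obtaining square matrices $K$ and $K'$. These have equal Gram matrices and equal determinants $D_{r-1}$. Thus $O=K'K^{-1}$ locally, and the lemma applies. ∎

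*Proof of Theorem 2(c).* We show that the map $O$ from (a) has no singularities. The characteristic polynomials of $h$ and $h'$ agree on $\mathcal U$, and hence everywhere. Near any $\mathbf k_0$, split both bundles analytically according to the distinct eigenvalues at $\mathbf k_0$. On $\mathcal U$, the map $O$ respects this splitting.

On a summand of rank one, choose analytic unit vectors $u$ and $u'$. Put $\alpha=u\cdot s$ and $\alpha'=u'\cdot s'$. Then $Ou=(\alpha'/\alpha)u'$ and $\alpha'^2=\alpha^2$. By analyticity, $\alpha'=\pm\alpha$ with a constant sign, so $O$ is analytic on this summand.

On a summand of rank two, the component of $s$ is nonzero at $\mathbf k_0$. The component of $s'$ has the same norm. Normalize them to $f_1$ and $f_1'$, and complete these to analytic orthonormal frames with $f_2$ and $f_2'$. Put $b=f_2\cdot hf_1$, which is nonzero on $\mathcal U$, and define $b'$ likewise. Then $Of_1=f_1'$, $Of_2=(b'/b)f_2'$ and $b'^2=b^2$. The sign is again constant. ∎

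## Appendix C: Finite time and noise

Let $U=e^{-ih\delta t}$. Up to transposition, $M$ is the Gram matrix of $s,Us,\dots,U^{r-2}s$. Distinct occupied levels give distinct eigenvalues of $U$. So $M$ is singular exactly when there are at most $r-2$ occupied peaks. Moreover, $\sqrt\lambda$ is the smallest singular value of a smooth $N\times(r-1)$ matrix, so it is Lipschitz.

*Proof of Theorem 3.* The phases $\theta_n=\varepsilon_n\delta t$ satisfy $g\le|\theta_n|\le\pi-g$. The periodic indicator function of $(-\pi,0)$ is

$$
\chi(\theta)=\tfrac12+\sum_{j\ \mathrm{odd}}\frac{e^{-ij\theta}}{i\pi j}.
$$

With exact data, Eq. (9) equals $\sum_np_nF(\theta_n)e^{-il\theta_n}$. Here $F$ is obtained by convolving $\chi$ with a Gaussian of variance $g/J$ and truncating the series to $|j|\le J$.

Each $\theta_n$ is at least $g$ away from the jumps of $\chi$. By the Gaussian tail bound, the convolution changes $\chi(\theta_n)$ by at most $e^{-gJ/2}$. The truncation changes it by at most

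$$
\frac2\pi\sum_{j>J}\frac{e^{-gj^2/(2J)}}{j}\le\frac{2}{\pi J^2}\int_J^\infty x\,e^{-gx^2/(2J)}\,dx=\frac{2e^{-gJ/2}}{\pi gJ}.
$$

We have $gJ=\Delta T$, and Eq. (10) implies $\Delta T>1$. The coefficients in Eq. (9) have absolute sum at most $2+\ln J$. Since $\sum_np_n=1$, every entry of $M$ is estimated with error at most $2e^{-\Delta T/2}+(2+\ln J)\eta$.

The estimated matrix is Hermitian of size $r-1$. Weyl's inequality and Eq. (10) then give $|\tilde\lambda-\lambda|<\beta/4$.

A marked sample has $\lambda<3\beta/4$, so it lies in one of the discs. Conversely, $\lambda\le\beta/4$ along the shortest segment from a dark point to its nearest sample. That sample is therefore marked and lies in the same disc.

Marks in one disc are at most $2\kappa$ apart, and marks in different discs are more than $2\kappa$ apart. The groups thus correspond one-to-one to the dark points, and Theorem 1(a) applies. ∎

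## Appendix D: Recovery from the return probability

The step at fixed momentum is the sparse phase retrieval of Beinert and Plonka (Theorem 3.1 of Ref. [22]). We repeat it for positive weights and then make it global.

*Proof of Theorem 4.* The hypotheses hold on an open neighborhood $\mathcal V$ of the given momentum. At a point of $\mathcal V$,

$$
L=\sum_np_n^2+2\sum_{n<n'}p_np_{n'}\cos[(\varepsilon_{n'}-\varepsilon_n)t]
$$

has $N(N-1)/2$ distinct positive frequencies. Any $N$-band model with this $L$ must also have $N$ peaks with distinct spacings.

Shift the energies so that $\varepsilon_1=0$. The largest frequency is then $\Omega=\varepsilon_N$. After reflecting the spectrum if necessary, the second largest is $\varepsilon_{N-1}$. The three amplitudes that connect levels $1$, $N-1$ and $N$ determine $p_1$, $p_{N-1}$ and $p_N$.

Now delete all frequencies between known levels, and let $\omega$ be the largest one left. It joins an unknown level $n$ to level $1$ or to level $N$, so $\varepsilon_n$ is $\omega$ or $\Omega-\omega$. The ratio of the amplitudes at $\omega$ and $\Omega-\omega$ is $p_1/p_N$ in the first case and $p_N/p_1$ in the second. Since $p_1\ne p_N$, this decides $\varepsilon_n$ and gives $p_n$. Repeating the step recovers $A$ up to a shift and a reflection.

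Let $c_j$ and $c_j'$ be the centered moments of the two full spectral functions. They are analytic in $\mathbf k$. At each point of $\mathcal V$, either $c_j'=c_j$ for all $j$, or $c_j'=(-1)^jc_j$ for all $j$.

These two relatively closed sets cover $\mathcal V$, so one of them has an interior point. By analyticity, the corresponding identities hold on the whole torus. This proves the claim about $A$, with $\varphi=a'\cdot H'a'\mp a\cdot Ha$.

The characteristic polynomials of $H'$ and $\pm H+\varphi$ agree on $\mathcal V$, and hence everywhere. The two models thus have the same gaps. By Theorem 2(a), they have the same $\nu$ in each gap; for a single band, both values are zero.

For the minus sign, it remains to compare $E$ with $E^\perp$. The identity $w(E)w(E^\perp)=1$ gives $w_2(E^\perp)=w_2(E)+w_1(E)^2$, and $w_1^2=0$ on $T^2$. ∎

## Appendix E: Spectral weights in the Raman lattice

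Drop $d_0$, and choose $\tilde\tau=\pm\tau_3$ so that $\tilde\tau a=a$. The Zeeman term is then $-m\tilde\tau$. For $\rho>0$, put $c=d_3/\rho$ and $Q=(d_1\gamma_1+d_3\gamma_3)\tilde\tau/\rho$. Then

$$
Q^2=1,\qquad [Q,H_R]=0,\qquad H_R^2=\rho^2+m^2+d_2^2-2m\rho\,Q .
$$

In the state $a$, we have $\langle Q\rangle=c$, $\langle H_R\rangle=\rho c-m$ and $\langle H_RQ\rangle=\rho-mc$. The occupied projector in the sector $Q=\pm1$ is $(1\pm Q)(1-H_R/\epsilon_\mp)/4$. Summing over the two sectors gives

$$
\mu_0=\frac{1+c}{4}\Big(1-\frac{\rho-m}{\epsilon_-}\Big)+\frac{1-c}{4}\Big(1+\frac{\rho+m}{\epsilon_+}\Big). \tag{E1}
$$

Where $\rho=0$, one finds instead $\mu_0=(1+m/\epsilon_+)/2\ge1/2$.

Both terms of Eq. (E1) are nonnegative. The second vanishes only for $c=1$. The first then vanishes only for $d_2=0$ and $\rho>m$. The dark points are therefore given by $d_1=d_2=0$ and $d_3>m$. To second order near each of them,

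$$
\mu_0=\frac{d_1^2}{4d_3^2}+\frac{d_2^2}{4(d_3-m)^2},
$$

so they are simple. On $\{0,\pi\}^2$, $d_3$ takes the values $\delta_V\pm4t_3$ once each and $\delta_V$ twice. This gives Eq. (6).

Now let $m<\Delta_0$. Wherever $d_2=0$, the bound $|\rho-m|>m$ forces $\rho>2m$. In particular, $\mu_0<1$ where $\rho=0$. Elsewhere,

$$
1-\mu_0=\frac{1+c}{4}\Big(1+\frac{\rho-m}{\epsilon_-}\Big)+\frac{1-c}{4}\Big(1-\frac{\rho+m}{\epsilon_+}\Big).
$$

The first bracket is strictly positive, so this vanishes exactly when $c=-1$ and $d_2=0$. The zeros of $\mu_0$ and of $1-\mu_0$ thus partition the four points of $\{0,\pi\}^2$ according to the sign of $d_3$. Both counts have parity $\nu$.
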